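\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gt}{\widetilde G}
\newcommand{\GG}{\mathcal G}

\title[Supercuspidal characters of $\SL_2$ in every characteristic]
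{Supercuspidal characters of $\SL_2$ over an arbitrary non-Archimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the character of every supercuspidal representation of $\SL_2(F)$ at every regular semisimple element, for every non-Archimedean local field $F$. Dyadic fields, fields of characteristic $2$, and primitive representations are included. Far from the identity, a ramified stable character is a sum of at most two terms, indexed by the solutions of an explicit congruence. Beyond a sharp threshold of wild ramification the two terms merge, and a cubic exponential sum takes the place of the usual Gauss sum. We deduce that $|D|^{1/2}|\Theta_\pi|\le 2$ for all $F$ and all supercuspidal $\pi$. The constant is optimal for each $F$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

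\subsection{History}

Let $F$ be a non-Archimedean local field of residual characteristic $p$. For odd $p$, Gel'fand and Graev \cite{GG} wrote the stable supercuspidal characters of $\SL_2(F)$ as integrals over tori, and Sally and Shalika \cite{SS} announced a full table of values. Proofs for the table were published by Adler, DeBacker, Sally and Spice \cite{ADSS}. They assume throughout that $p\ne2$. For depth-zero characters near the identity, they also assume that $F$ has characteristic $0$ and that $p\ge 2e(F/\mathbb Q_p)+3$, and they announce that this second restriction can be lifted.

The restriction $p\ne 2$ is more serious. When $p=2$, the ramified tori are wild, and in characteristic $2$ they fall into infinitely many conjugacy classes. Moreover, there are \emph{primitive} representations \cite{Ku2}, which do not come from the Weil representation of any quadratic extension.

The closest earlier work is that of Takahashi \cite{Tak}, who gives character formulas for quaternion division algebras over $2$-adic fields, and so for $\GL_2$ on the elliptic set. Character formulas for $\GL_2$ and $\SL_2$ are also the subject of Kutzko--Pantoja \cite{KP}. We have not made a case-by-case comparison with these two papers, and we claim no priority for values that can be read off from them. The passage from $\GL_2$ to $\SL_2$ is due to Labesse and Langlands \cite{LL}; see \cite{HV,Lab} for arbitrary characteristic. More recently, for $p=2$, Henniart and Oi \cite{HO} have evaluated simple supercuspidal characters at affine generic elements, Henniart and Vign\'eras \cite{HV} have described all representations of $\SL_2(F)$ near the identity, and Karaganis and Nevins \cite{KN} have found the depth-zero branching rules. Gratien, Le and Tokimoto \cite{GLT} construct the signs in Kaletha's conjectural character formula \cite{Kal} when the character of the torus is much more ramified than the torus itself.

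Our contribution is a single formula, with at most two terms, for ramified characters far from the identity. It holds for all $F$ and all degrees of wildness (Theorems \ref{thm:table} and \ref{thm:terms}). It yields the optimal uniform bound on supercuspidal characters (Theorem \ref{thm:bound}). A uniform bound was deduced from the Sally--Shalika table, and hence for odd $p$, by Kim, Shin and Templier \cite[Appendix A]{KST}.

\subsection{Outline}

Sections \ref{sec:fields} and \ref{sec:param} collect what we need about fields, tori, and the classification of representations. Section \ref{sec:pv} reduces the problem to $\GL_2$. Sections \ref{sec:split} and \ref{sec:unram} treat the split torus and the unramified representations. The methods of \S\S\ref{sec:pv}--\ref{sec:unram} are classical. We give the proofs in order to fix the constants and to show that no hypothesis on $F$ enters.

The main work is in \S\ref{sec:ram}. There we write a ramified character as an integral over a quadratic extension and evaluate it by stationary phase. When $p=2$, the Hessian of the phase is so degenerate that the cubic term can dominate the quadratic one. (A similar degeneracy occurs for wild Kloosterman sums \cite{Saw}.) The key step is Lemma \ref{lem:compare}, which separates stationary points in spite of this. The bound is proved in \S\ref{sec:bound}.

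\subsection{General notation}

Write $\oo$, $\pp$ and $\ff$ for the ring of integers, prime ideal and residue field of $F$, and put $q=\#\ff$. The normalized valuation $\ord$ is extended to an algebraic closure, and $|x|=q^{-\ord(x)}$. Fix a character $\psi$ of $F$ that is trivial on $\pp$ but not on $\oo$. For $a\in\oo^\times$, put
\[
\Kl(a)=\sum_{x\in\ff^\times}\psi(x+a/x).
\]

For a separable quadratic extension $K/F$, write $x\mapsto\bar x$, $\Nm$ and $\Tr$ for the conjugation, norm and trace. Let $K^1=\ker\Nm$, and let $\sgn_K$ be the character of $F^\times$ with kernel $\Nm K^\times$. Let $H(K)$ be the Weil index of $\psi\circ\Nm$. It is the integral of this function over any large ideal of $K$, for the measure that is self-dual with respect to $\psi\circ\Tr$.

Put $G=\SL_2(F)$ and $\Gt=\GL_2(F)$. The letter $\gamma$ denotes a regular semisimple element of $G$, with trace $t$, lower-left entry $c$, and discriminant $D=t^2-4\neq 0$. Characters are locally constant on such elements in any characteristic \cite{HC}.

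\subsection{Character formulas}\label{sec:formulas}

Let $\Pi$ be an irreducible supercuspidal representation of $\Gt$ whose depth $r\in\frac12\Z$ is minimal among its twists, and let $\omega$ be its central character. Let $X$ be the group of characters $\chi$ of $F^\times$ with $\Pi\otimes(\chi\circ\det)\cong\Pi$. It has order $1$, $2$ or $4$. If $\sgn_K\in X$, then $\Pi$ is attached to a character $\xi_K$ of $K^\times$. The constituents of $\Pi|_G$ are denoted by $\pi_\eta$, with $\eta\in F^\times$, and every irreducible supercuspidal representation of $G$ is of this form. See \S\ref{sec:param}.

We call $\Pi$ \emph{unramified} if $r\in\Z$, and \emph{ramified} otherwise. Put $c_0=-2q^r$ in the first case, and $c_0=-(q+1)q^{r-1/2}$ in the second.

If $t\in\oo$ and $\gamma$ has eigenvalues $\gamma_1,\gamma_2$, then put
\[
d=\max_{z\in F}\ \min_i\ \ord(\gamma_i-z)\in\tfrac12\Z_{\ge0},
\]
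and fix $z\in F$ attaining the maximum. When $p=2$, one cannot in general take $z=\pm1$, even for large $d$.

A ramified $\Pi$ has $r=n/2$, with $n=2m-1$. It is induced from data $(E,\beta,\theta)$, where $E/F$ is a ramified separable quadratic extension, $\beta\in E$, and $\theta$ is a character of $E^\times$. Let $v=2\ord$, so that $v(\beta)=-n$. Fix a uniformizer $\tau$ of $E$, and put
\[
\im(x+y\tau)=y\quad(x,y\in F),\qquad \psi_E=\psi\circ\im,\qquad s=v(\tau-\bar\tau)-1.
\]
Thus $s=0$ exactly when $p$ is odd. For $e\in E\setminus F$, put
\begin{gather*}
g(e)=e+e^{-1}-t,\qquad R(e)=\frac{\im(\beta g(e))}{\im e},\qquad \Phi(e)=\theta(e)\psi(-R(e)),\\
Y(e)=\frac{\beta(e-e^{-1})-R(e)e}{\im e},\qquad Z(e)=\frac{\beta}{e\im e}.
\end{gather*}

\begin{defn}\label{defn:stat}
Suppose that $\Pi$ is ramified, $d<r$, and $d\notin\Z$. Put
\begin{gather*}
k=2d,\qquad N=n-k=2M,\qquad \mu=\min\{s,N/3\},\\
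\lambda=\tfrac12(N-\mu),\qquad \nu=r-\tfrac12\bigl(\lfloor\lambda\rfloor+\lceil\lambda\rceil\bigr).
\end{gather*}
Write $U(j)=\{1+w\in E: v(w)\ge k+j\}$, and define $U(j{+})$ by the strict inequality. Let
\[
C=\{e\in\oo_E^\times: v(\im e)=k-1,\ v(g(e))\ge 2k+M\}.
\]
We call $e\in C$ \emph{stationary} if
\[
\theta(1+w)=\psi_E\bigl(Y(e)w+Z(e)w^2\bigr)\quad\text{for all }1+w\in U(\lambda{+}).
\]
We shall see that the stationary points form a union of cosets of $U(\lambda)$. Let $\Sigma(\gamma)$ be a set of representatives. For stationary $e$, put $\GG(e)=1$ if $\lambda\notin\Z$, and
\[
\GG(e)=q^{-1/2}\sum_{x\in\ff}\frac{\Phi\bigl(e(1+x\tau^{k+\lambda})\bigr)}{\Phi(e)}\quad\text{if }\lambda\in\Z.
\]
\end{defn}

\begin{thm}\label{thm:table}
Let $F$ be any non-Archimedean local field. If $K=F[\gamma]$ is a field and $\sgn_K\in X$, then
\[
\Theta_{\pi_\eta}(\gamma)=\frac1{\#X}\Bigl(\Theta_\Pi(\gamma)+H(K)\sgn_K(-\eta c)\frac{\xi_K(\gamma)+\xi_K(\gamma^{-1})}{|D|^{1/2}}\Bigr).
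\]
Otherwise $\Theta_{\pi_\eta}(\gamma)=\Theta_\Pi(\gamma)/\#X$. We have $\Theta_\Pi(\gamma)=0$ if $t\notin\oo$. If $t\in\oo$, then
\[
\Theta_\Pi(\gamma)=
\begin{cases}
\omega(z)\bigl(c_0+2|D|^{-1/2}\bigr)& d>r,\ \gamma\text{ split},\\[2pt]
\omega(z)c_0& d>r,\ \gamma\text{ elliptic},\\[2pt]
(-1)^{r+1+d}\,\dfrac{\xi_K(\gamma)+\xi_K(\gamma^{-1})}{|D|^{1/2}}& r\in\Z,\ d\le r,\ K\text{ an unramified field},\\[8pt]
\omega(z)q^{r-1/2}\Kl\bigl(\Nm(\beta)\det(\gamma-z)\bigr)& r\notin\Z,\ d=r,\\[4pt]
q^{\nu}\displaystyle\sum_{e\in\Sigma(\gamma)}\GG(e)\Phi(e)& r\notin\Z,\ d\notin\Z,\ d<r,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:terms}
Assume the setting of Definition \ref{defn:stat}.
\begin{enumerate}
\item[(a)] If $3s<N$, then $\#\Sigma(\gamma)\in\{0,2\}$, $q^\nu=|D|^{-1/2}$, and $|\GG(e)|=1$. If $4s<N$, then $\Sigma(\gamma)$ is non-empty exactly when $F[\gamma]\cong E$.
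\item[(b)] If $3s\ge N$, then $\#\Sigma(\gamma)\le1$, $q^\nu\le|D|^{-1/2}$, and $|\GG(e)|\in\{0,1,\sqrt2,2\}$. We have $\GG(e)=1$ unless $3\mid N$. If $3\mid N$ and $3s>N$, then
\[
\GG(e)=q^{-1/2}\sum_{x\in\ff}\psi(Bx^3+B'x)
\]
for some $B\in\ff^\times$ and $B'\in\ff$.
\end{enumerate}
\end{thm}

For odd $p$, the sum over $\Sigma(\gamma)$ becomes the usual sum over $\gamma^{\pm1}$ (Corollary \ref{cor:weyl}). Case (b) occurs only for $p=2$; see Example \ref{ex}.

\begin{thm}\label{thm:bound}
For every $F$, every irreducible supercuspidal representation $\pi$ of $\SL_2(F)$, and every regular semisimple $\gamma$,
\[
|D|^{1/2}\,|\Theta_\pi(\gamma)|\le2 .
\]
The same bound holds for the stable characters $\Theta_\Pi|_G$. For every $F$, equality holds for some $\pi$ and $\gamma$.
\end{thm}

When $\Pi$ is ramified and $X\neq\{1\}$, the table uses both standard descriptions of $\Pi$, by $(E,\beta,\theta)$ and by $(K,\xi_K)$. The dictionary between them belongs to Kutzko's work on the Langlands correspondence (\cite{Ku1}; see \cite[\S\S44--45]{BH2}). We neither use nor rederive it.

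\section{Field extensions and tori}\label{sec:fields}

Let $E$, $\tau$ and $s$ be as in \S\ref{sec:formulas}, and put $\Delta=\tau-\bar\tau$. We use the next lemma constantly.

\begin{lemma}\label{lem:Im}
Let $x,x'\in E$.
\begin{enumerate}
\item[(a)] $v(\im x)\ge v(x)-1$, with equality if $v(x)$ is odd. The character $\psi_E$ is trivial on $\pp_E^2$ but not on $\pp_E$.
\item[(b)] $\im(\Delta x)=\Tr x$ and $\im(xx')=x\im x'+\bar x'\im x$.
\item[(c)] $\Tr(\beta x)\im x-\im(\beta x^2)=-\Nm(x)\im\beta$.
\item[(d)] $s\le v(2)$, with equality if $s$ is even. Here $v(0)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $v(F^\times)=2\Z$. Parts (b) and (c) follow from $\Delta\im x=x-\bar x$ and $\bar\Delta=-\Delta$. For (d), we have $\Delta=2\tau-\Tr\tau$, so $s+1=\min\{v(2)+1,v(\Tr\tau)\}$, and $v(\Tr\tau)$ is even or infinite.
\end{proof}

Suppose that $t\in\oo$. If $\gamma=\diag(a,a^{-1})$, then $d=\ord(a-a^{-1})$, and we may take $z=a^{-1}$. If $K=F[\gamma]$ is a field, write $\oo_K=\oo[\zeta]$, with $\zeta$ a uniformizer when $K/F$ is ramified. Then $\gamma=z+y\zeta$ with $y,z\in\oo$, and $d=\ord(y\zeta)$. Hence $d\notin\Z$ exactly when $F[\gamma]$ is a ramified field, and
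\begin{equation}\label{eq:Dd}
|D|^{1/2}\le q^{-d},\quad\text{with equality if }d\in\Z.
\end{equation}
If $d>0$, then $z$ is a unit, unique modulo $\pp^{\lceil d\rceil}$, and $z^2\equiv1\pmod{\pp^{\lceil d\rceil}}$. Since $\omega$ has depth at most $r$, the number $\omega(z)$ is well defined for $d>r$.

\section{Parametrization of supercuspidal representations}\label{sec:param}

We use the following facts, all of which hold for every $F$.

\subsection{Restriction}

Every irreducible supercuspidal representation of $G$ occurs in $\Pi|_G$ for some $\Pi$ as in \S\ref{sec:formulas}. This restriction is multiplicity-free, of length $\#X\in\{1,2,4\}$ \cite{LL,HV}.

Realize $\Pi$ in its $\psi$-Kirillov model $C_c^\infty(F^\times)$. By uniqueness of that model, multiplication by $\chi\in X$ commutes with $G$. Let $\pi_\eta$ be the representation of $G$ on the functions supported on $\eta\bigcap_{\chi\in X}\ker\chi$. There are $\#X$ such spaces, so they are the irreducible constituents. Let $\Theta^\chi$ be the distribution $\phi\mapsto\tr(\chi\cdot\Pi(\phi))$ on $G$. Then
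\begin{equation}\label{eq:packet}
\Theta_{\pi_\eta}=\frac1{\#X}\sum_{\chi\in X}\chi(\eta)\Theta^\chi,\qquad \Theta^1=\Theta_\Pi|_G.
\end{equation}

\subsection{Weil representations}\label{sec:weil}

By \cite[Proposition 1.3]{JL}, $G$ acts unitarily on $C_c^\infty(K)$. An element $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$ with $c\ne0$ acts, with respect to the self-dual measure, by the kernel
\begin{equation}\label{eq:kernel}
(x,x')\mapsto\frac{H(K)\sgn_K(-c)}{|c|}\,\psi\Bigl(\frac{a\Nm x-\Tr(x\bar x')+a'\Nm x'}{c}\Bigr).
\end{equation}
If $\sgn_K\in X$, then $\Pi$ is the representation attached in \cite[Theorem 4.6]{JL} to a character $\xi_K$ of $K^\times$, non-trivial on $K^1$ and unique up to conjugation (\cite{LL}, \cite[\S\S39--41]{BH2}). The Kirillov functions supported on $\Nm K^\times$ then form a $G$-module isomorphic to the $\xi_K^{-1}$-eigenspace of $K^1$ in $C_c^\infty(K)$, and $\omega=\sgn_K\cdot\xi_K|_{F^\times}$. Twisting $\Pi$ by $\chi$ multiplies $\xi_K$ by $\chi\circ\Nm$.

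\subsection{Inducing data}\label{sec:types}

The representation $\Pi$ is compactly induced from an open subgroup that is compact modulo the centre \cite[\S15]{BH2}. In particular, $\Theta_\Pi(\gamma)=0$ if $t\notin\oo$.

If $r\in\Z$, then $\sgn_K\in X$ for the unramified extension $K$. By minimality, both $\xi_K$ and its restriction to $K^1$ have depth $r$ \cite[\S\S18--20, 34]{BH2}.

Suppose that $r=n/2$, with $n=2m-1$. Identify $F^2$ with a ramified quadratic extension $E$, and let $\PP^i$ be the set of $F$-linear maps that send $\pp_E^j$ into $\pp_E^{i+j}$ for all $j$. By \cite[\S\S15.5--15.6]{BH2}, for a suitable $E$ and $\beta\in E$ with $v(\beta)=-n$, the representation $\Pi$ is compactly induced from a character $\Lambda$ of $J=E^\times(1+\PP^m)$ such that
\[
\Lambda(1+x)=\psi(\tr(\beta x))\qquad(x\in\PP^m).
\]
The group $J$ and this formula depend only on $\beta+\PP^{1-m}$. So we may assume that $\tr\beta\neq0$, and hence that $E/F$ is separable. Put $\theta=\Lambda|_{E^\times}$. Then
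\begin{equation}\label{eq:theta}
\theta(1+w)=\psi(\Tr(\beta w))=\psi_E(\beta\Delta w)\qquad(v(w)\ge m).
\end{equation}

\section{A principal-value integral}\label{sec:pv}

Suppose that $\sgn_K\in X$, and write $\xi=\xi_K$. In this section and in \S\ref{sec:unram}, measures on $F$ and $K$ are self-dual, and $du$ is the Haar probability measure on $K^1$. Define $V>0$ by $\int_K\phi(\Nm x)\,dx=V\int_{\Nm K^\times}\phi(y)\,dy$, and put
\[
W_L(a)=\tfrac12V\,H(K)\sgn_K(-1)\int_{\pp^{-L}}\sgn_K(y)\psi(ay)\,dy .
\]
Part (a) below is the Labesse--Langlands identity \cite{LL}. Part (b) is the Gel'fand--Graev formula \cite{GG}; see also \cite{LN}.

\begin{prop}\label{prop:pv}
\textup{(a)} We have $\Theta^{\sgn_K}(\gamma)=0$ unless $F[\gamma]\cong K$, in which case
\[
\Theta^{\sgn_K}(\gamma)=H(K)\sgn_K(-c)\frac{\xi(\gamma)+\xi(\gamma^{-1})}{|D|^{1/2}}.
\]
\textup{(b)} As distributions on the regular set where $c\ne0$,
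\[
\Theta_\Pi(\gamma)=\lim_{L\to\infty}2\int_{K^1}W_L(t-\Tr u)\xi(u)\,du .
\]
\end{prop}

\begin{proof}
After conjugating, we may assume that $c\ne0$. Let $\Theta_+$ and $\Theta_-$ be the characters of $G$ on the Kirillov functions supported on the norms and the non-norms. Let $\phi$ be a test function supported near $\gamma$. Compose its action on $C_c^\infty(K)$ with the projection onto the $\xi^{-1}$-eigenspace. By admissibility, this operator and its adjoint have finite rank, with images in $C_c^\infty(K)$. Its kernel is therefore locally constant and compactly supported, and its trace is the integral of the kernel over the diagonal. By \eqref{eq:kernel}, $\Theta_+$ is the limit, as a distribution, of
\[
\frac{H(K)\sgn_K(-c)}{|c|}\int_{K^1}\xi(u)\int_{\Nm x\in c\pp^{-L}}\psi\Bigl(\frac{(t-\Tr u)\Nm x}c\Bigr)dx\,du .
\]
Substitute $y=\Nm(x)/c$, and detect norms by $\frac12(1+\sgn_K)$. The expression becomes
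\begin{multline*}
\tfrac12H(K)\sgn_K(-c)\int_{K^1}\xi(u)\int_{\pp^{-L}}\psi\bigl((t-\Tr u)y\bigr)\,dy\;V\,du\\
+\int_{K^1}W_L(t-\Tr u)\xi(u)\,du .
\end{multline*}
The inner integral in the first term is an approximate identity in $t-\Tr u$. The map $x\mapsto(\Tr x,\Nm x)$ multiplies measures locally by $|x-\bar x|$, so $V\,du=d(\Tr u)/|u-\bar u|$. Hence the first term tends, locally uniformly, to half of the function in (a).

Conjugation by $\diag(\eta,1)$, with $\eta$ a non-norm, exchanges $\Theta_+$ and $\Theta_-$. It fixes $t$ and changes the sign of $\sgn_K(c)$. So the first term tends to $\frac12(\Theta_+-\Theta_-)$, and the second to $\frac12(\Theta_++\Theta_-)$.
\end{proof}

Together with \eqref{eq:packet}, this proves the formulas for $\Theta_{\pi_\eta}$ in Theorem \ref{thm:table}. It remains to compute $\Theta_\Pi$.

\section{Character values on the split torus}\label{sec:split}

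\begin{prop}\label{prop:split}
Let $\gamma=\diag(a,a^{-1})$, with $a\in\oo^\times$. Then $\Theta_\Pi(\gamma)$ equals $\omega(z)(c_0+2q^d)$ if $d>r$, and $0$ otherwise.
\end{prop}

\begin{proof}
For large $\ell$, the number $\omega(a)\Theta_\Pi(\gamma)$ is the trace of $\diag(a^2,1)$ on the vectors fixed by the principal congruence subgroup of level $\ell$. We may replace this group by its conjugate
$\left(\begin{smallmatrix}1+\pp^\ell&\oo\\ \pp^{2\ell}&1+\pp^\ell\end{smallmatrix}\right)$
under a diagonal matrix.

Let $\chi$ be a character of $\oo^\times/(1+\pp^\ell)$, extended to $F^\times$. The $\chi$-eigenspace of $\diag(\oo^\times,1)$ in the space of fixed vectors is the space of vectors of level $2\ell$ in $\Pi\otimes\chi^{-1}$, in the sense of newform theory. By minimality, this twist has conductor $\max\{2r+2,2\cond\chi\}$ \cite[Proposition 3.4]{Tun}. By \cite{Cas}, the dimension of the eigenspace is the number of integers $i$ with $\max\{2r+2,2\cond\chi\}\le i\le2\ell$. Since $\ord(a^2-1)=d$,
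\[
\omega(a)\Theta_\Pi(\gamma)=\sum_{i=2r+2}^{2\ell}\ \sum_{\cond\chi\le i/2}\chi(a^2)=\sum_{i=2r+2}^{2d+1}(q-1)q^{\lfloor i/2\rfloor-1}.
\]
The last sum is empty if $d\le r$, and equals $2q^d+c_0$ if $d>r$.
\end{proof}

\section{Unramified supercuspidal characters}\label{sec:unram}

\begin{prop}\label{prop:unram}
The formula for $\Theta_\Pi(\gamma)$ in Theorem \ref{thm:table} holds when $r\in\Z$ and $\gamma$ is elliptic.
\end{prop}

\begin{proof}
Let $K/F$ be the unramified quadratic extension. Then $V=q^{-1/2}(q+1)$. Expanding $\sgn_K$ in characteristic functions of ideals gives
\[
\tfrac12V\int_{\pp^{-L}}\sgn_K(y)\psi(ay)\,dy=-w_{\ord a},\qquad
w_j=\begin{cases}(-q)^j&j\le L,\\ \frac12(1-q)(-q)^L&j>L.\end{cases}
\]
The case $a=1$ shows that $H(K)=-1$, so $W_L(a)=w_{\ord a}$. Also
\[
\ord(t-\Tr u)=\ord(u-\gamma_1)+\ord(u-\gamma_2).
\]
For $u_0\in K^1$ and $j\ge0$, the integral of $\xi$ over the ball $\ord(u-u_0)\ge j$ is $\xi(u_0)q^{1-j}/(q+1)$ if $j>r$, and $0$ if $j\le r$. We now evaluate $I=\int_{K^1}W_L(t-\Tr u)\xi(u)\,du$ for $L$ large in terms of $d$ and $r$.

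Suppose first that $F[\gamma]$ is ramified. The norm is surjective on each group of principal units of $K$, so there is $u_0\in K^1$ with $\ord(u_0-z)>d$. Then $\ord(t-\Tr u)=2\min\{\ord(u-u_0),d\}$. Thus $I=0$ if $d<r$. If $d>r$, then $\xi(u_0)=\omega(z)$, and
\[
I=\omega(z)\Bigl(\sum_{r<j<d}(q-1)q^{j-1}-q^{d-1/2}\Bigr)=-\omega(z)q^r .
\]

Now suppose that $\gamma\in K^1$. Put $i=\ord(u-\gamma)$, $i'=\ord(u-\gamma^{-1})$, and $\rho=\max\{r,d\}$. If one of $i,i'$ exceeds $d$, then the other equals $d$. Hence
\[
w_{i+i'}=w_{\min\{i,\rho\}+\min\{i',\rho\}}+\sum_{j>\rho}(w_{j+d}-w_{j+d-1})(\mathbf 1_{i\ge j}+\mathbf 1_{i'\ge j}).
\]
The sum over $j$ contributes to $I$ the product of $\xi(\gamma)+\xi(\gamma^{-1})$ with
\[
q^d\Bigl(\sum_{j=\rho+1}^{L-d}(-1)^{j+d}+\tfrac12(-1)^{L+1}\Bigr)=\tfrac12(-1)^{\rho+1+d}q^d .
\]
If $d\le r$, then the first term contributes $0$. If $d>r$, then $\xi(\gamma^{\pm1})=\omega(z)$, and the first term is $q^{2\min\{i,d\}}$. It contributes $\omega(z)(q^d-q^r)$, so again $I=-\omega(z)q^r$. In all cases $I$ is independent of $L$, and $\Theta_\Pi(\gamma)=2I$ by Proposition \ref{prop:pv}(b).
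\end{proof}

\section{Ramified supercuspidal characters}\label{sec:ram}

In this section, $\Pi$ is ramified and $\gamma$ is elliptic. Measures on $F$ and $E$ give mass $1$ to the rings of integers. Put $f(T)=T^2-tT+1$. For $e\in E\setminus F$, put $y=\im e$ and $k(e)=v(y)+1$. The integer $k(e)$ is odd. We often drop the argument $e$ from $g$, $R$, $Y$ and $Z$. Recall that $\psi$ is trivial on elements of $F$ of positive valuation.

\subsection{An integral formula}

When $p=2$, the orthogonal decomposition $E\oplus E^\perp$ of the matrix algebra does not respect the lattices $\PP^i$. We use instead the standard factorization $\Gt=E^\times P$, where $P$ is the stabilizer of the vector $1\in E$.

\begin{prop}\label{prop:int}
The set $\Omega=\{e\in E\setminus F: v(g(e))\ge m+k(e)\}$ is a compact subset of $\oo_E^\times$, and
\[
\Theta_\Pi(\gamma)=q^{m+1}\int_\Omega\Phi(e)\,\frac{de}{|\im e|^2}.
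\]
\end{prop}

\begin{proof}
Extend $\Lambda$ by zero. The Frobenius formula \cite[Theorem A.14]{BH1} reads
\[
\Theta_\Pi(\gamma)=\sum_{x\in J\backslash\Gt}\Lambda(x\gamma x^{-1}),
\]
and the sum has finitely many non-zero terms because $\gamma$ is elliptic regular. We have $J\backslash\Gt=(P\cap J)\backslash P$. An element $h\in\Gt$ lies in $J$ if and only if $h(1)^{-1}h\in1+\PP^m$. For $b\in E$, the linear map $w\mapsto b\im w$ has trace $\im b$, and it lies in $\PP^i$ if and only if $v(b)\ge i+1$.

For $e\in E\setminus F$, define $\gamma_e\in G$ by $1\mapsto e$ and $e\mapsto te-1$. We may assume that $\gamma=\gamma_\tau$. The map $x\mapsto e=x(\tau)$ is a bijection $P\to E\setminus F$, and $x\gamma x^{-1}=\gamma_e$. It carries $P\cap J$ to $\tau+\pp_E^{m+1}$. It therefore carries $(P\cap J)x$ to the disc $e+y\pp_E^{m+1}$, which has mass $q^{-m-1}$ for $de/|y|^2$.

Finally, $e^{-1}\gamma_e-1$ is the map $w\mapsto-(g/y)\im w$. Hence $\gamma_e\in J$ if and only if $e\in\Omega$, and then $\Lambda(\gamma_e)=\Phi(e)$. In that case $e$ is a unit, since $\det\gamma_e=1$. The set $\Omega$ is a finite union of the above discs, so it is compact.
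\end{proof}

\begin{lemma}\label{lem:ident}
Let $e$ and $e'=e(1+w)$ lie in $E\setminus F$, and put $\iota(w)=\im(ew)/y$. Then
\begin{align}
g(e')-g(e)&=(e'-e)(e'-e^{-1})/e',\label{eq:g}\\
R(e')-R(e)&=\frac{\im\bigl(Yw+Zw^2/(1+w)\bigr)}{1+\iota(w)},\label{eq:R}\\
e-e^{-1}&=\Delta y+\bar e\,\frac{\im g}{y},\label{eq:inv}\\
Y&=\beta\Delta-\beta\Delta\frac{\im g}y-\frac{e\bar g\im\beta}{y^2}.\label{eq:Y}
\end{align}
If $e$ is a unit, $k=k(e)$, and $h=v(g)$, then
\begin{equation}\label{eq:vals}
\begin{gathered}
v(\beta\Delta)=1-n+s,\qquad v(Y-\beta\Delta)=1-n+h-2k,\\
v(Z)=1-n-k,\qquad v(\iota(w))\ge v(w)-k.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:g} is immediate. Equation \eqref{eq:R} follows from $\im e'=y(1+\iota(w))$ and
\[
g(e')=g+(e-e^{-1})w+e^{-1}w^2/(1+w).
\]
Since $e^{-1}=\bar e/\Nm e$, we have $\im g=y(1-1/\Nm e)$, which gives \eqref{eq:inv}. Substituting \eqref{eq:inv} and $Ry=\beta\im g+\bar g\im\beta$ in the definition of $Y$ gives \eqref{eq:Y}.

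We have $v(\im\beta)=-n-1$ and $v(y)=k-1$. So the last term of \eqref{eq:Y} has valuation $1-n+h-2k$, and the valuation of the middle term is larger by at least $k+s>0$. The other valuations are clear.
\end{proof}

\begin{lemma}\label{lem:vanish}
In Proposition \ref{prop:int}, we may replace $\Omega$ by the union of
\begin{align*}
\Omega_1&=\{e\in\oo_E^\times\setminus F: k(e)<n,\ 2v(g)\ge n+3k(e)\},\\
\Omega_2&=\{e\in\oo_E^\times\setminus F: k(e)\ge n,\ v(g)\ge n+k(e)\}.
\end{align*}
If $e\in\Omega_1$, then $2d=k(e)$. If $\Omega_2\neq\emptyset$, then $d\ge r$.
\end{lemma}

\begin{proof}
Both sets lie in $\Omega$. Consider a part of their complement in $\Omega$ on which $k=k(e)$ and $h=v(g)$ are fixed. Put $j=n+k-h$. Then $j\ge1$ and $2j>n-k$, so $k+j>m$. Let $v(w)\ge k+j$ and $e'=e(1+w)$. Then $k(e')=k$, and \eqref{eq:g} and \eqref{eq:inv} give
\[
v(g(e')-g(e))\ge k+j+\min\{k,h-k\}>h .
\]
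So our part is stable under multiplication by $1+\pp_E^{k+j}$.

By \eqref{eq:vals}, the term involving $Z$ in \eqref{eq:R} has valuation at least $k+2j-n>0$, and $\im(Yw)\iota(w)$ has valuation at least $\min\{k+2j-n,\,j\}>0$. With \eqref{eq:theta}, this gives
\[
\Phi(e')=\Phi(e)\,\psi_E\bigl((\beta\Delta-Y)w\bigr).
\]
Since $v(\beta\Delta-Y)=1-k-j$, the last factor is a non-trivial character of $w\in\pp_E^{k+j}$. The integral over our part therefore vanishes.

Write $e=x+y\tau$. Then $\gamma_e-x\in y\tau+\PP^{h-k}$. If $e\in\Omega_1$, then $h-k>k$, so $\gamma_e-x\in y\tau(1+\PP^1)$. Both of its eigenvalues then have order $k/2\notin\Z$, whence $d=k/2$. If $e\in\Omega_2$, then $\gamma_e-x\in\PP^n$, whence $d\ge n/2$.
\end{proof}

In particular, $\Theta_\Pi(\gamma)=0$ if $d<r$ and $d\in\Z$.

\subsection{Character values far from the identity}\label{sec:far}

Suppose that $d<r$ and $d\notin\Z$, and adopt Definition \ref{defn:stat}. Then $M$ is a positive integer, $k+M\ge m$, and
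\[
0\le\mu\le\lambda\le M,\qquad \mu<M,\qquad \mu+2\lambda=N,\qquad\lambda+\mu\ge M.
\]
We have $\lambda=\mu$ exactly when $3s\ge N$. By Lemma \ref{lem:vanish},
\begin{equation}\label{eq:C}
\Theta_\Pi(\gamma)=q^{m+k}\int_C\Phi(e)\,de .
\end{equation}
The set $C$ is stable under inversion. For $e\in C$, \eqref{eq:inv} gives
\begin{equation}\label{eq:sep}
v(e-e^{-1})\ge k+\min\{s,M\},\quad\text{with equality if }s<M.
\end{equation}
Hence, by \eqref{eq:g},
\begin{equation}\label{eq:stable}
eU(j)\subseteq C\quad\text{whenever }j>0\text{ and }j+\min\{j,s\}\ge M.
\end{equation}
This applies to $j=\lambda$. Moreover, $D=f'(e)^2-4f(e)$ and $f'(e)=e-e^{-1}+g$, and $v(4f(e))\ge2s+2k+M$. So, if $C\ne\emptyset$, then
\begin{equation}\label{eq:D}
|D|^{-1/2}\ge q^{(k+\min\{s,M\})/2},\quad\text{with equality if }s<M.
\end{equation}

For $e\in C$, define a function on $U(\lambda{+})$ by
\[
\chi_e(1+w)=\theta(1+w)\,\psi_E(-Yw-Zw^2).
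\]
Thus $e$ is stationary if and only if $\chi_e=1$.

\begin{lemma}\label{lem:expand}
Let $e\in C$. For $1+w\in U(\lambda)$,
\begin{equation}\label{eq:cubic}
\Phi(e(1+w))=\Phi(e)\,\theta(1+w)\,\psi\bigl(-(1-\iota(w))\im(Yw+Zw^2)\bigr).
\end{equation}
For $u\in U(\lambda{+})$, we have $\Phi(eu)=\Phi(e)\chi_e(u)$. The function $\chi_e$ is a character, and it is trivial on $U(M{+})$.
\end{lemma}

\begin{proof}
Let $v(w)\ge k+j$, with $j\ge\lambda$. By \eqref{eq:vals}, $v(Y)\ge1-n+\mu$, and
\[
v(\im(Yw))\ge\mu+j-N,\qquad v(\im(Zw^2))\ge2j-N\ge\mu+j-N,\qquad v(\iota(w))\ge j.
\]
In \eqref{eq:R}, replacing $w^2/(1+w)$ by $w^2$ causes an error of valuation at least $3j+k-N>0$. Replacing $1/(1+\iota)$ by $1-\iota$ causes one of valuation at least $\mu+3j-N>0$. This proves \eqref{eq:cubic}. If $j>\lambda$, then $\mu+2j-N>0$, so we may also drop $\iota(w)$.

Let $v(w),v(w')\ge k+j$, with $j>\lambda$. The imaginary parts of $Yww'$, $2Zww'(1+w+w')$ and $Z(ww')^2$ have valuations at least
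\[
\mu+2j+k-N,\qquad v(2)+2j-N,\qquad 4j+2k-N.
\]
These are positive, because $v(2)\ge s\ge\mu$. Hence $\chi_e$ is multiplicative. Finally, if $j>M$, then \eqref{eq:theta} applies, and $\im((Y-\beta\Delta)w)$ and $\im(Zw^2)$ have valuations at least $j-M>0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $e,e'\in C$, and put $a=v(e'-e)-k$ and $a'=v(e'-e^{-1})-k$.
\begin{enumerate}
\item[(a)] Let $j\ge\lambda$. If $a\ge\mu$ and $a+\min\{a',M\}+j\ge N$, then $\chi_e=\chi_{e'}$ on $U(j{+})$. In particular, $\chi_e=\chi_{e'}$ if $a\ge\lambda$.
\item[(b)] If $\chi_e=\chi_{e'}$, then $a\ge\lambda$ or $a'>\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g'$, $y'$, $Y'$, $Z'$ for the values at $e'$. By \eqref{eq:g}, $v(g'-g)=2k+a+a'$, so $a+a'\ge M$. If one of $a,a'$ were negative, then they would be equal, by \eqref{eq:sep}. Hence $a,a'\ge0$. The units $e'/e$ and $y'/y$ are congruent to $1$ modulo $\pp_E^a$, so
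\[
v(Z'-Z)\ge1-n-k+a.
\]
Consider the last term of \eqref{eq:Y}. Replacing $g$ by $g'$ changes it by an element of valuation exactly $1-n+a+a'$. Replacing $e/y^2$ by $e'/y'^2$ changes it by an element of valuation at least $1-n+a+M$. For the middle term, the corresponding valuations exceed these two numbers by at least $k+s>0$. Therefore
\begin{equation}\label{eq:dY}
v(Y'-Y)\ge1-n+a+\min\{a',M\},\quad\text{with equality if }a'<M.
\end{equation}
For $v(w)\ge k+j$, we obtain
\begin{align*}
v\bigl(\im((Y'-Y)w)\bigr)&\ge a+\min\{a',M\}+j-N,\\
v\bigl(\im((Z'-Z)w^2)\bigr)&\ge a+2j-N.
\end{align*}
This gives the first assertion of (a). If $a\ge\lambda$, then $a'\ge\mu$ by \eqref{eq:sep}, and we may take $j=\lambda$.

For (b), suppose that $a<\lambda$ and $a'\le\mu$. Put $j=N-a-a'$. Then $j>\lambda$, and
\[
a+2j-N=N-a-2a'>\lambda-\mu\ge0.
\]
So $\chi_e/\chi_{e'}$ is given on $U(j)$ by $1+w\mapsto\psi_E((Y'-Y)w)$. Since $a'<M$, we have $v(Y'-Y)=1-k-j$ by \eqref{eq:dY}. Hence $\chi_e\ne\chi_{e'}$.
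\end{proof}

\begin{prop}\label{prop:far}
The stationary points form a union of cosets of $U(\lambda)$, and
\[
\Theta_\Pi(\gamma)=q^\nu\sum_{e\in\Sigma(\gamma)}\GG(e)\Phi(e).
\]
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:stable} and Lemma \ref{lem:compare}(a). By Lemma \ref{lem:expand}, a coset $eU(\lambda{+})$ contributes $q^{m-\lfloor\lambda\rfloor-1}\Phi(e)$ to \eqref{eq:C} if $e$ is stationary, and $0$ otherwise. The index $[U(\lambda):U(\lambda{+})]$ is $q$ if $\lambda\in\Z$, and $1$ otherwise. Since $m=r+\frac12$, the formula follows.
\end{proof}

The assertions about $q^\nu$ and $\GG(e)$ in Theorem \ref{thm:terms} describe the terms of this sum. They are made only when $\Sigma(\gamma)\neq\emptyset$.

\begin{proof}[Proof of Theorem \ref{thm:terms}]
\emph{The number of terms when $3s\ge N$.} Here $\lambda=\mu$. By \eqref{eq:sep}, $a'>\mu$ implies $a\ge\mu$. So Lemma \ref{lem:compare}(b) shows that any two stationary points have $a\ge\lambda$, and $\#\Sigma(\gamma)\le1$.

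\emph{The number of terms when $3s<N$.} Here $\mu=s<\lambda$, and $v(e-e^{-1})=k+s$ on $C$. By Lemma \ref{lem:compare}(b), distinct $e,e'\in\Sigma(\gamma)$ satisfy $ee'\in U(s{+})$. Three distinct elements would give $e^2\in U(s{+})$, which is false. So $\#\Sigma(\gamma)\le2$.

Put $b=\max\{s+1,M-s\}$ and $\ell=2\lambda-b$. Then $b\le\lceil\lambda\rceil\le M$ and $\ell\ge\lfloor\lambda\rfloor$, so $U(\ell{+})\subseteq U(\lambda{+})$. Let $e\in C$. By \eqref{eq:stable}, $eU(b)\subseteq C$. Any two points of this coset have $a\ge b$ and $a'=s$. By Lemma \ref{lem:compare}, with $j=\max\{\ell,\lambda\}$ in part (a), the map $e'\mapsto\chi_{e'}$ injects $eU(b)/U(\lambda)$ into the set of characters of $U(\lambda{+})$ that agree with $\chi_e$ on $U(\ell{+})$. The two sets have the same cardinality, $q^{\lceil\lambda\rceil-b}=q^{\ell-\lfloor\lambda\rfloor}$. Therefore
\begin{equation}\label{eq:exist}
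eU(b)\text{ contains a stationary point}\iff\chi_e\text{ is trivial on }U(\ell{+}).
\end{equation}
The pair $e,e^{-1}$ has $a=s$ and $a'=\infty$, so $\chi_e$ and $\chi_{e^{-1}}$ agree on $U(\ell{+})$. The cosets $e^{\pm1}U(b)$ are disjoint. Hence $\#\Sigma(\gamma)\ne1$.

If $4s<N$, then $\ell=M$. By \eqref{eq:exist} and Lemma \ref{lem:expand}, $\Sigma(\gamma)$ is then non-empty exactly when $C$ is. For $e\in C$, we have $v(f(e))\ge2k+M>2v(f'(e))$, so $f$ has a root in $E$ by Hensel's lemma. Conversely, a root of $f$ in $E$ lies in $C$.

\emph{The power of $q$.} We use \eqref{eq:D}. If $3s<N$, then $\nu=r-\lambda=\frac12(k+s)$. If $3s\ge N$, then $N=3\lambda\le\lfloor\lambda\rfloor+2\lceil\lambda\rceil$, so
\[
2\nu=k+N-\lfloor\lambda\rfloor-\lceil\lambda\rceil\le k+\lceil\lambda\rceil\le k+\min\{s,M\}.
\]

\emph{The factor $\GG(e)$.} We may assume that $\lambda\in\Z$, so that $\mu=N-2\lambda$ is an even integer. Let $e$ be stationary. Put $w_0=\tau^{k+\lambda}$, and
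\[
Y_1=\im(Yw_0),\quad Z_1=\im(Zw_0^2),\quad A=Y_1\iota(w_0)-Z_1,\quad B=Z_1\iota(w_0).
\]
By \eqref{eq:cubic}, the summand in $\GG(e)$ is
\[
\varphi(x)=\theta(1+xw_0)\,\psi(-Y_1x+Ax^2+Bx^3)\qquad(x\in\oo).
\]
It depends only on $x$ modulo $\pp$, because every point of $eU(\lambda)$ is stationary. We have $v(w_0^2)\ge m$ and $v(\beta\Delta w_0^2)\ge k+1\ge2$. So, by \eqref{eq:theta}, $x\mapsto\theta(1+xw_0)$ is an additive character of $\oo$. Hence
\begin{equation}\label{eq:bichar}
\frac{\varphi(x+x')}{\varphi(x)\varphi(x')}=\psi\bigl(2Axx'+3B(x^2x'+xx'^2)\bigr).
\end{equation}
Let $\mathfrak r\subseteq\ff$ be the radical of this bicharacter. Then $\varphi|_{\mathfrak r}$ is a character, and $|\GG(e)|^2=\sum_{x\in\mathfrak r}\varphi(x)\in\{0,\#\mathfrak r\}$.

Since $v(Zw_0^2)=1-\mu$ is odd, $v(Z_1)=-\mu$. Also $v(Y_1\iota(w_0))\ge0$. Hence $v(A)=-\mu$ if $\mu>0$. If $\mu=0$, we may compute $A$ modulo $\pp$ after replacing $Y$ by $\beta\Delta$, and $e^{\pm1}$ by $z$ while keeping $y$ fixed. Lemma \ref{lem:Im}(c) then gives $A\equiv-z\Nm(w_0)\im(\beta)/y$, which is a unit. Thus $v(2A)=v(2)-\mu$ in all cases. Further, $v(B)\ge\lambda-\mu$. If $\lambda=\mu$, then $v(ew_0)$ is odd, and so $B$ is a unit.

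If $3s<N$, then $s=\mu$ is even, so $2A$ is a unit by Lemma \ref{lem:Im}(d), while $B\in\pp$. Hence $\mathfrak r=0$.

If $3s\ge N$, then $p=2$ and $B$ is a unit. Write $\psi(x)=(-1)^{\Tr_{\ff/\mathbb F_2}(\kappa x)}$ on $\ff$. The character $x'\mapsto\psi(a_1x'+a_2x'^2)$ is trivial if and only if $\kappa a_1^2=a_2$. So $\mathfrak r$ is the set of roots of the quartic $\kappa(2Ax+Bx^2)^2-Bx$, and $\#\mathfrak r\in\{1,2,4\}$. If $3s>N$, then $v(2)\ge s>\mu$, so $2A\in\pp$. By \eqref{eq:bichar}, $\varphi(x)\psi(-Bx^3)$ is then an additive character of $\ff$.
\end{proof}

\begin{example}\label{ex}
Let $p=2$, $r=\frac32$ and $d=\frac12$. Then $N=2$ and $\lambda=\frac23$, and we are in case (b). Normalize $\psi$ so that $\kappa=1$. Put $\varpi=\Nm\tau$, $\sigma=\Tr(\tau)/\varpi$ and $\beta_0=\varpi^2\im\beta$. Choose $y\in\oo^\times$ with $2-t\equiv y^2\varpi\pmod{\pp^2}$. Then $C=e+\pp_E^2$, where $e=1+y\tau$, and $\im g\equiv\varpi y^2(y+\sigma)\pmod{\pp^2}$. By \eqref{eq:theta} and \eqref{eq:Y},
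\[
\chi_e(1+\varpi x)=\psi\bigl(\beta_0(y+\sigma)x+\beta_0x^2/y\bigr).
\]
Therefore
\[
\Theta_\Pi(\gamma)=\begin{cases}q\,\Phi(1+y\tau)&\text{if }\beta_0\,y(y+\sigma)^2\equiv1\pmod\pp,\\0&\text{otherwise.}\end{cases}
\]
Compare the cubic polynomial with which Kutzko detects primitive representations \cite{Ku2}.
\end{example}

When the ramification is mild, the character takes its classical form. For odd $p$, the hypotheses below are automatic, and we obtain the stable version of the formula of \cite{SS,ADSS}.

\begin{cor}\label{cor:weyl}
Suppose that $k>2s$ and $N>6s$. Then $\Theta_\Pi(\gamma)=0$ unless $F[\gamma]\cong E$. For $\gamma\in E^1$,
\[
\Theta_\Pi(\gamma)=\frac{H(E)}{|D|^{1/2}}\sum_{e=\gamma^{\pm1}}\sgn_E(-z\im\beta\,\im e)\,\theta(e).
\]
\end{cor}

\begin{proof}
The vanishing follows from Theorem \ref{thm:terms}(a). For $\gamma\in E^1$, \eqref{eq:g} shows that $C$ is the disjoint union of the cosets $eU(M-s)$, with $e=\gamma^{\pm1}$. At these points $Y=\beta\Delta$. Put $i=k+M-s$ and let $v(w)\ge i$. Since $k>2s$, we have $i\ge m$, so \eqref{eq:theta} applies. Since $M>3s$, \eqref{eq:R} gives
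\[
\Phi(e(1+w))=\theta(e)\,\psi\bigl(\Tr(\beta w)\iota(w)-\im(Zw^2)\bigr).
\]
Replace $e^{\pm1}$ by $z$ in $\iota$ and $Z$, keeping $y$ fixed. The error has valuation at least $k-2s>0$. By Lemma \ref{lem:Im}(c), the last factor is then $\psi(a\Nm w)$, where $a=-z\im(\beta)/y$.

For the pairing $\psi(a\Tr(w\bar w'))$, the dual of $\pp_E^i$ is $\pp_E^{k+M+1}$, on which $\psi(a\Nm w)=1$. The self-dual measure is $q^{(n+k+1-s)/2}dw$. For that measure, the integral of $\psi(a\Nm w)$ over $\pp_E^i$ is therefore the Weil index $H(E)\sgn_E(a)$ \cite{Weil}. Now apply \eqref{eq:C} and \eqref{eq:D}.
\end{proof}

\subsection{Character values near the identity}

One calculation covers both the `bad shell' $d=r$ and the range $d>r$.

\begin{prop}\label{prop:near}
If $d=r$, then $\Theta_\Pi(\gamma)=\omega(z)q^{m-1}\Kl(\Nm(\beta)f(z))$. If $d>r$, then $\Theta_\Pi(\gamma)=-\omega(z)(q+1)q^{m-1}$.
\end{prop}

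\begin{proof}
By Lemma \ref{lem:vanish}, we integrate over $\Omega_2$. There $v(f(e))\ge2n$. Since $v(\gamma_i-z)\ge n$, this forces $v(e-z)\ge n$. So $e=x+y\tau$, with $x\in z+\pp^m$ and $y\in\pp^{m-1}$. For such $x$ and $y$, we have $f'(x)\in\pp^m$, and
\[
f(e)=f(x)+f'(x)y\tau+y^2\tau^2 .
\]
The last two terms have valuation at least $n+k(e)$, with strict inequality for the first of them. Hence $e\in\Omega_2$ if and only if $y\neq0$ and $f(x)/y\in\pp^m$. In that case,
\[
R(e)\equiv\frac{\im\bigl(\beta(f(x)+y^2\tau^2)\bigr)}{zy}\pmod\pp,\qquad
\theta(e)=\omega(z)\,\psi\bigl(y\Tr(\beta\tau)/z\bigr).
\]
By Lemma \ref{lem:Im}(c), $\Theta_\Pi(\gamma)=\omega(z)q^{m+1}\int_{z+\pp^m}I(x)\,dx$, where
\[
I(x)=\int_{m-1\le\ord y\le\ord f(x)-m}\psi\Bigl(-\frac{\im\beta}z\Bigl(y\Nm\tau+\frac{f(x)}y\Bigr)\Bigr)\frac{dy}{|y|^2}.
\]

If $d=r$, then $\ord f(z)=2m-1$ and $f(x)\equiv f(z)\pmod{\pp^{2m}}$. Only $\ord y=m-1$ occurs. Since $z^{-2}(\im\beta)^2\Nm\tau\in\Nm(\beta)(1+\pp)$, we get $I(x)=q^{m-2}\Kl(\Nm(\beta)f(z))$.

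If $d>r$, then $i=\ord f(x)$ is finite and at least $2m$. The integrand is $1$ except on the two extreme shells, and on each of these its mean is $-1/(q-1)$. Thus
\[
I(x)=-q^{m-2}+(1-q^{-1})\sum_{j=m}^{i-m-1}q^j-q^{i-m-1}=-(q+1)q^{m-2}.\qedhere
\]
\end{proof}

Propositions \ref{prop:pv}, \ref{prop:split}, \ref{prop:unram}, \ref{prop:far} and \ref{prop:near}, with Lemma \ref{lem:vanish}, complete the proof of Theorem \ref{thm:table}.

\section{A uniform bound}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We first bound $|D|^{1/2}|\Theta_\Pi(\gamma)|$ in each row of the table. If $d>r$, then $|D|^{1/2}\le q^{-r-1/2}$ by \eqref{eq:Dd}, so $-2\le c_0|D|^{1/2}\le0$. This handles the first two rows. The third is clear. In the fourth, $|D|^{1/2}\le q^{-r}$, and $|\Kl(a)|\le2q^{1/2}$ by Weil's bound (see \cite{CU} for even $q$). In the fifth, $|\Phi(e)|=1$. By Theorem \ref{thm:terms}, the normalized character is then a sum of at most two terms of absolute value $1$, or a single term of absolute value at most $2$.

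The additional term in the formula for $\Theta_{\pi_\eta}$ obeys the same bound, and it occurs only when $\#X\ge2$. This proves the inequality for $\pi_\eta$.

For sharpness, let $K/F$ be unramified. Choose a character $\xi$ of $K^1$ that is trivial on the $(q+1)$st roots of unity and satisfies $\xi^2\ne1$. Extend it to $K^\times$ without raising its depth, and let $\Pi$ be the associated representation. Since $\xi\neq\xi^{-1}$ on $K^1$, \S\ref{sec:weil} gives $X=\{1,\sgn_K\}$. Let $\gamma\in K^1$ have order $q+1$. Then $|D|=1$, and both terms in the formula for $2\Theta_{\pi_\eta}(\gamma)$ equal $\pm2$. For a suitable $\eta$ they have the same sign.
\end{proof}

\end{document}
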